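\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Single-point uniqueness in the fractional Calder\'on problem]{An elementary proof of single-point uniqueness in the fractional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrach and Lin showed that observing the Dirichlet-to-Neumann map of $(-\Delta)^s+q$ at one exterior point determines $q$, provided that $q$ is continuous, or that $q$ is bounded and $s\geq1/4$. We give a short proof that covers all bounded potentials, all $0<s<1$, and all dimensions. It rests on one weighted $L^2$ bound for the Taylor remainder of the fundamental solution, which we derive from the Poisson kernel of the ball and Young's inequality. No extension problem is used, and no unique continuation theorem is quoted.
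\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix $0<s<1$ and a bounded open set $\Omega\subset\R^n$, $n\geq1$, with exterior $\Omega_e=\R^n\setminus\overline\Omega$. We study the recovery of a real potential $q\in L^\infty(\Omega)$ in the problem
\begin{equation}\label{eq:main}
\begin{cases}
((-\Delta)^s+q)u=0 & \text{in }\Omega,\\
u=f & \text{in }\Omega_e.
\end{cases}
\end{equation}
Write $\wt H^s(\Omega)$ for the $H^s(\R^n)$-closure of $C_c^\infty(\Omega)$. The potentials are subject to the usual condition
\begin{equation}\label{eq:nonresonance}
(-\Delta)^s+q:\wt H^s(\Omega)\to(\wt H^s(\Omega))^*\quad\text{is injective}.
\end{equation}
For $f\in C_c^\infty(\Omega_e)$, problem \eqref{eq:main} then has exactly one solution $u_{q,f}\in f+\wt H^s(\Omega)$, and $\Lambda_qf=(-\Delta)^su_{q,f}|_{\Omega_e}$ defines the Dirichlet-to-Neumann (DN) map.

Ghosh, Salo and Uhlmann \cite{GSU20} proved that partial knowledge of $\Lambda_q$ determines $q$. In \cite{GRSU20}, the data were reduced to one input observed on an open set. Harrach and Lin \cite{HL26} recently treated the dual situation, where the input varies and the observation is made at one point. In \cite{GRSU20} and \cite{HL26}, the main difficulty for bounded potentials is to show that a solution cannot vanish on a set of positive measure, and this step requires $s\geq1/4$ in both papers. For more regular potentials see \cite{FF14}, and for strong unique continuation see \cite{Rul15,Pra26}.

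\para{Main results} Consider nonempty open sets $W_1,W_2\Subset\Omega_e$ whose closures are disjoint, and a finite signed Borel measure $\mu$ with compact support in $W_2$. As in \cite{HL26}, the data are the numbers
\[
\mathcal M_{q,\mu}(f)=\int_{W_2}\Lambda_qf\,d\mu,\qquad f\in C_c^\infty(W_1).
\]
They are well defined because $\Lambda_qf$ is smooth in $W_2$, by \eqref{eq:off-support} below. Observation at a point $x_0$ is the case $\mu=\delta_{x_0}$.

\begin{theorem}\label{thm:uniqueness}
Let $n\geq1$ and $0<s<1$, let $W_1,W_2,\mu$ be as above with $\mu\neq0$, and let $q_1,q_2\in L^\infty(\Omega)$ satisfy \eqref{eq:nonresonance}. If $\mathcal M_{q_1,\mu}=\mathcal M_{q_2,\mu}$ on $C_c^\infty(W_1)$, then $q_1=q_2$ almost everywhere in $\Omega$. If in addition $q_1,q_2\in C^0(\overline\Omega)$, they agree at every point of $\overline\Omega$.
\end{theorem}

This contains both cases of \cite[Theorem~1.1]{HL26} and adds bounded potentials with $s<1/4$. We deduce it, by the reciprocity argument of \cite{HL26}, from the following statement.

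\begin{theorem}\label{thm:ucp}
Let $n\geq1$ and $0<s<1$, let $D\subset\R^n$ be open, and let $q\in L^\infty(D)$. Let $u$ be a compactly supported finite signed measure on $\R^n$ that has a density $v\in L^2(D)$ in $D$ and satisfies $(-\Delta)^su+qv=0$ in $D$ in the sense of distributions. If $v$ vanishes on a subset of $D$ of positive Lebesgue measure, then $u=0$.
\end{theorem}

The corresponding step in \cite{HL26} passes to the Caffarelli--Silvestre extension \cite{CS07}. It uses the Carleman estimate of \cite{GRSU20}, doubling, Caccioppoli and trace inequalities, a blow-up argument, regularity for degenerate elliptic equations, and boundary unique continuation from \cite{Rul15}. Our proof replaces all of these by one inequality in $\R^n$, Proposition~\ref{prop:weighted}. It shows that if $v$ vanishes to order $\tau-2s$ at a point, then $v$ agrees with a polynomial to order $\tau$. At a density point of $\{v=0\}$ the polynomial must be zero, so the order of vanishing improves indefinitely. Since the constant stays bounded along half-integers $\tau$, the same inequality then forces $v=0$ in a ball. Apart from textbook analysis, we quote only the solvability of the Dirichlet problem and the formula for the fundamental solution.

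The closest work is that of Prasad \cite{Pra26}, who proves strong unique continuation for $H^s$ solutions with potentials in $L^{n/(2s)}_{\rm loc}$, for $n\geq3$ and all $0<s<1$. The scheme of writing a solution as a Riesz potential plus an analytic function, showing that their Taylor polynomials cancel, and absorbing the potential appears there. Subtracting Taylor polynomials from the kernel goes back to \cite{Saw84,JK85}, and was used for fractional powers by Seo \cite{Seo15}. The estimates in \cite{Seo15,Pra26} come from complex interpolation between the endpoint bounds of Jerison--Kenig and Stein, and \cite{Pra26} takes vanishing of infinite order as a hypothesis. We contribute a direct proof of the $L^2$ estimate that suffices for bounded potentials, valid in every dimension, and the observation that this estimate also produces the infinite order of vanishing. For the Laplacian, density points were used for this purpose in \cite{dFG92}, and pointwise polynomial expansions in $L^p$ go back to \cite{CZ61}.

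\para{Organization of the paper} The reciprocity formula is derived in Section~\ref{sec:forward}. Section~\ref{sec:ucp} contains the weighted estimate and the proof of Theorem~\ref{thm:ucp}, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:uniqueness}.

\section{The forward problem}\label{sec:forward}

\subsection{Measures and the source problem}
For a compactly supported finite signed measure $\nu$, the distribution $(-\Delta)^s\nu$ is defined by $\langle(-\Delta)^s\nu,\phi\rangle=\int(-\Delta)^s\phi\,d\nu$. We identify an integrable function $f$ with $f\,dx$. The singular integral formula for $(-\Delta)^s\phi$ and Fubini's theorem show that $(-\Delta)^s\nu$ is smooth off the support of $\nu$, with
\begin{equation}\label{eq:off-support}
(-\Delta)^s\nu(x)=-C_{n,s}\int\frac{d\nu(y)}{|x-y|^{n+2s}},\qquad x\notin\supp\nu,
\end{equation}
where $C_{n,s}>0$. In particular, if $\nu_1$ and $\nu_2$ have disjoint compact supports, then
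\begin{equation}\label{eq:symmetry}
\int(-\Delta)^s\nu_1\,d\nu_2=\int(-\Delta)^s\nu_2\,d\nu_1.
\end{equation}

Let $\supp\nu\subset\Omega_e$, so that $(-\Delta)^s\nu$ is bounded in $\Omega$. Under \eqref{eq:nonresonance}, the Fredholm alternative \cite[Lemma~2.3]{GSU20} provides a unique $v_{q,\nu}\in\wt H^s(\Omega)$ such that
\begin{equation}\label{eq:source}
\int_{\R^n}(-\Delta)^{s/2}v_{q,\nu}\,(-\Delta)^{s/2}\phi\,dx+\int_\Omega qv_{q,\nu}\phi\,dx=-\int_\Omega\phi\,(-\Delta)^s\nu\,dx
\end{equation}
for all $\phi\in\wt H^s(\Omega)$. Consequently,
\begin{equation}\label{eq:measure-equation}
(-\Delta)^s(v_{q,\nu}+\nu)+qv_{q,\nu}=0\quad\text{in }\Omega,
\end{equation}
and $u_{q,f}=v_{q,f}+f$ for $f\in C_c^\infty(\Omega_e)$.

\subsection{Reciprocity}
The next identity is a form of the reciprocity formula in \cite{HL26}.

\begin{lemma}\label{lem:reciprocity}
If $q$ satisfies \eqref{eq:nonresonance} and $f\in C_c^\infty(W_1)$, then
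\[
\mathcal M_{q,\mu}(f)=\int(-\Delta)^sf\,d\mu+\int_{W_1}f\,(-\Delta)^sv_{q,\mu}\,dx.
\]
\end{lemma}

\begin{proof}
The left side of \eqref{eq:source} is the same for $(\nu,\phi)=(\mu,v_{q,f})$ and for $(\nu,\phi)=(f,v_{q,\mu})$. Together with \eqref{eq:symmetry}, this gives
\[
\int(-\Delta)^sv_{q,f}\,d\mu=\int_\Omega v_{q,f}(-\Delta)^s\mu\,dx=\int_\Omega v_{q,\mu}(-\Delta)^sf\,dx=\int_{W_1}f\,(-\Delta)^sv_{q,\mu}\,dx.
\]
Now add $\int(-\Delta)^sf\,d\mu$ to both ends.
\end{proof}

\section{Unique continuation for measures}\label{sec:ucp}

We begin with open sets. The following fact goes back to M.~Riesz \cite{Rie38}; see also \cite[Theorem~1.2]{GSU20}. For compactly supported measures, the classical device of applying powers of the Laplacian proves it in a few lines.

\begin{lemma}\label{lem:open}
Let $\nu$ be a compactly supported finite signed measure. If $\nu$ and $(-\Delta)^s\nu$ both vanish in an open ball $B$, then $\nu=0$.
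\end{lemma}

\begin{proof}
We have $\Delta|x|^{-a}=a(a+2-n)|x|^{-a-2}$ for $x\neq0$, and the factor is nonzero when $a\geq n+2s$. Applying $\Delta^j$ to \eqref{eq:off-support} therefore gives $\int|x-y|^{-n-2s-2j}\,d\nu(y)=0$ for all $x\in B$ and $j\geq0$. By the Weierstrass theorem, $e^{-r^2}$ is a uniform limit of linear combinations of the functions $r^{-n-2s-2j}$ on any compact interval in $(0,\infty)$. Hence $\int e^{-|x-y|^2}\,d\nu(y)=0$ for $x\in B$, and by analyticity for all $x\in\R^n$. Taking Fourier transforms, we get $\nu=0$.
\end{proof}

\subsection{The fundamental solution}
Let $\Phi(x)=c|x|^{2s-n}$ if $n\neq2s$, and $\Phi(x)=c\log|x|$ if $n=2s=1$. For a suitable constant $c=c(n,s)\neq0$,
\begin{equation}\label{eq:fundamental}
\Phi*(-\Delta)^s\phi=\phi\qquad\text{for all }\phi\in C_c^\infty(\R^n);
\end{equation}
see \cite[Theorem~2.3]{Buc16}. In all cases $\Phi$ is locally integrable and is $O(|x|^s)$ at infinity. We write $B_r$ for the ball of radius $r$ about the origin and $\Sph$ for the unit sphere.

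\begin{lemma}\label{lem:representation}
Let $u$ be a compactly supported finite signed measure, and suppose that $(-\Delta)^su=g$ in $B_5$, where $g\in L^2(\R^n)$ has compact support. Then $u=\Phi*g+\sum_{k\geq0}h_k$ in $B_2$, where $h_k$ is a homogeneous polynomial of degree $k$ and $|h_k(x)|\leq C2^{-k}|x|^k$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
The distribution $w=(-\Delta)^su-g$ is supported in $\{|y|\geq5\}$. By \eqref{eq:off-support}, outside a large ball it is a smooth function of size $O(|y|^{-n-2s})$. Thus $\Phi*w$ is defined, and this convolution commutes with mollification. Applying \eqref{eq:fundamental} to mollifications of $u$ and passing to the limit, we obtain $u=\Phi*g+\Phi*w$.

If $z\in\C^n$, $y\in\R^n$ and $|y|>2|z|$, then $\sum_j(z_j-y_j)^2$ has real part at least $|y|(|y|-2|z|)>0$. In this region $\Phi(z-y)$ is therefore holomorphic in $z$ and smooth in $y$, and it is $O(|y|^s)$ as $|y|\to\infty$, uniformly for bounded $z$. Hence $\Phi*w$ extends holomorphically to $\{|z|<5/2\}$. Cauchy's inequalities on complex lines through the origin give the bound for its homogeneous Taylor terms $h_k$.
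\end{proof}

For $y\neq0$, let $\Phi_k(x,y)$ be the homogeneous term of degree $k$ in the Taylor series of $x\mapsto\Phi(x-y)$ at $x=0$. Then $\Phi_0(x,y)=\Phi(y)$, and for $k\geq1$ the function $\Phi_k$ is homogeneous of degree $2s-n-k$ in $y$. For $\omega,\theta\in\Sph$, the polynomial $1-2r\,\omega\cdot\theta+r^2$ has no zeros in the complex disc $|r|<1$. It follows that
\begin{equation}\label{eq:taylor}
\Phi(x-y)=\sum_{k\geq0}\Phi_k(x,y),\qquad|x|<|y|,
\end{equation}
uniformly in the directions of $x$ and $y$ when $|x|$ and $|y|$ are fixed. Let $A_k$ be the integral operator on $L^2(\Sph)$ with the symmetric kernel $\Phi_k(\omega,\theta)$.

\begin{lemma}\label{lem:angular}
There is $C=C(n,s)$ such that $\|A_k\|\leq Ck^{-s}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
If $n=1$, then $\Sph=\{\pm1\}$, and $|\Phi_k(\omega,\theta)|$ equals $|c\binom{2s-1}{k}|$, or $|c|/k$ when $s=1/2$. Both are $O(k^{-2s})$.

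Let $n\geq2$, put $\lambda=n/2-s>0$, and set
\[
\beta(a)=\int_0^1t^{a-1}(1-t)^{s-1}\,dt=\frac{\Gamma(a)\Gamma(s)}{\Gamma(a+s)}\leq Ca^{-s},\qquad a\geq\lambda.
\]
Fix $0<r<1$. In the beta integral
\[
\beta(\lambda)\,|r\omega-\theta|^{2s-n}=\int_0^\infty\sigma^{s-1}\big(|r\omega-\theta|^2+\sigma\big)^{-n/2}\,d\sigma,
\]
substitute $\sigma=(1-t)(1-tr^2)/t$ with $0<t<1$. Since $|r\omega-\theta|^2+\sigma=|tr\omega-\theta|^2/t$ and $d\sigma=-(1-t^2r^2)t^{-2}\,dt$, we find
\[
\beta(\lambda)\,|r\omega-\theta|^{2s-n}=\int_0^1t^{\lambda-1}(1-t)^{s-1}(1-tr^2)^{s-1}\,\frac{1-t^2r^2}{|tr\omega-\theta|^n}\,dt.
\]
The last factor is $|\Sph|$ times the Poisson kernel of the unit ball at the point $tr\omega$, and that kernel multiplies spherical harmonics of degree $\ell$ by $(tr)^\ell$. Write $(1-z)^{s-1}=\sum_{j\geq0}b_jz^j$, where $b_j=\prod_{i=1}^j(1-s/i)\in(0,1]$. By \eqref{eq:taylor}, the operator $\sum_kr^kA_k$ has kernel $\Phi(r\omega-\theta)$, so it multiplies spherical harmonics of degree $\ell$ by
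\[
\frac{c\,|\Sph|}{\beta(\lambda)}\sum_{j\geq0}b_j\,\beta(\lambda+\ell+j)\,r^{\ell+2j}.
\]
Comparing powers of $r$, we see that $A_k$ is diagonal in an orthonormal basis of spherical harmonics. Its nonzero eigenvalues are $c|\Sph|\,b_j\beta(\lambda+\ell+j)/\beta(\lambda)$ with $\ell+2j=k$. Since $\ell+j\geq k/2$, they are $O(k^{-s})$.
\end{proof}

These eigenvalues are classical: they amount to the connection formula for Gegenbauer polynomials \cite[Section~7.1]{AAR99}. For related representations of Riesz potentials through the Poisson kernel, see \cite{Rub96}.

\subsection{A weighted estimate}
For $\tau\in\R$ and $G\subset\R^n$, put
\[
\|f\|_{\tau,G}=\Big(\int_G|x|^{-2\tau}|f(x)|^2\,\frac{dx}{|x|^n}\Big)^{1/2}.
\]

\begin{proposition}\label{prop:weighted}
Let $\tau>s$ be a noninteger, and let $g\in L^2(\R^n)$ have compact support and satisfy $\|g\|_{\tau-2s,\R^n}<\infty$. Then there is a polynomial $P$ of degree less than $\tau$ such that
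\[
\|\Phi*g-P\|_{\tau,\R^n}\leq C_\tau\|g\|_{\tau-2s,\R^n}.
\]
The constants $C_\tau$ depend only on $n,s,\tau$, and $C_*=\sup\{C_\tau:\tau=\frac32,\frac52,\dots\}$ is finite.
\end{proposition}

\begin{proof}
Take $P(x)=\sum_{k<\tau}\int\Phi_k(x,y)g(y)\,dy$. The integrals converge absolutely by the Cauchy--Schwarz inequality, since $k<\tau$ and the coefficients of $\Phi_k(\cdot,y)$ are $O\big(|y|^{2s-n-k}(1+|\log|y||)\big)$. Then $(\Phi*g-P)(x)=\int R(x,y)g(y)\,dy$ for almost every $x$, where
\[
R(x,y)=\Phi(x-y)-\sum_{k<\tau}\Phi_k(x,y).
\]
This kernel is jointly homogeneous of degree $2s-n$. That holds in the logarithmic case too, because $\Phi(y)$ has been subtracted.

For $t\neq1$, let $R_t$ be the operator on $L^2(\Sph)$ with kernel $R(t\omega,\theta)$. We use \eqref{eq:taylor} when $t<1$, and \eqref{eq:taylor} with $x$ and $y$ interchanged when $t>1$. This gives
\[
R_t=\begin{cases}
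\displaystyle\sum_{k>\tau}t^kA_k, & t<1,\\[4mm]
\displaystyle J_t+\sum_{k\geq1}t^{2s-n-k}A_k-\sum_{1\leq k<\tau}t^kA_k, & t>1,
\end{cases}
\]
where $J_t$ has the constant kernel $\Phi(t\omega)-\Phi(\theta)$, so that $\|J_t\|\leq Ct^s$. We integrate term by term, using Lemma~\ref{lem:angular} and the inequality $k+\tau+n-2s\geq|k-\tau|$ for $k\geq1$:
\begin{equation}\label{eq:kernel-integral}
\int_0^\infty t^{-\tau}\|R_t\|\,\frac{dt}t\leq\frac C{\tau-s}+C\sum_{k\geq1}\frac{k^{-s}}{|k-\tau|}=:C_\tau.
\end{equation}
By H\"older's inequality with exponents $2/s$ and $2/(2-s)$, the sum is finite, and it is bounded uniformly over half-integers $\tau$.

Finally, polar coordinates and the homogeneity of $R$ give, for almost every $r>0$,
\[
r^{-\tau}\|(\Phi*g-P)(r\,\cdot)\|_{L^2(\Sph)}\leq\int_0^\infty\Big(\frac r\rho\Big)^{-\tau}\|R_{r/\rho}\|\;\rho^{2s-\tau}\|g(\rho\,\cdot)\|_{L^2(\Sph)}\,\frac{d\rho}\rho.
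\]
The right side is a convolution on the multiplicative group $(0,\infty)$. Young's inequality $L^1*L^2\subset L^2$ and \eqref{eq:kernel-integral} finish the proof.
\end{proof}

\subsection{Sets of positive measure}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Let $E=\{x\in D:v(x)=0\}$. After a translation, the origin is a point of $D$ that is both a density point of $E$ and a Lebesgue point of $|v|^2$. A dilation replaces $q$ by $\delta^{2s}q(\delta\,\cdot)$, so we may also assume that $B_5\subset D$ and $|q|\leq\eps:=1/(2C_*)$ in $B_5$.

Abbreviate $\|\cdot\|_\tau=\|\cdot\|_{\tau,B_1}$; this norm increases with $\tau$. Since $\int_{B_r}|v|^2\,dx=O(r^n)$, summing over dyadic annuli shows that
\begin{equation}\label{eq:start}
\|v\|_\tau<\infty\qquad\text{for all }\tau<0.
\end{equation}
Set $g=-qv$ in $B_5$ and $g=0$ elsewhere. By Lemma~\ref{lem:representation}, $v=\Phi*g+\sum_kh_k$ in $B_1$.

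\smallskip
\noindent\emph{Approximation by a polynomial.}
Let $\tau>s$ be a noninteger with $\|v\|_{\tau-2s}<\infty$. Then
\[
\|g\|_{\tau-2s,\R^n}\leq\eps\|v\|_{\tau-2s}+25\|g\|_{L^2},\qquad
\|h_k\|_\tau\leq C2^{-k}(k-\tau)^{-1/2}\quad\text{for }k>\tau.
\]
Take $P$ from Proposition~\ref{prop:weighted} and put $Q=P+\sum_{k<\tau}h_k$. This is a polynomial of degree less than $\tau$, and
\begin{equation}\label{eq:key}
\|v-Q\|_\tau\leq\eps C_\tau\|v\|_{\tau-2s}+M_\tau,
\end{equation}
where $M_\tau=25C_\tau\|g\|_{L^2}+C\sum_{k>\tau}2^{-k}(k-\tau)^{-1/2}$. Each $M_\tau$ is finite, and $M_\tau\leq M$ for $\tau=\frac32,\frac52,\dots$, with $M$ independent of $\tau$.

\smallskip
\noindent\emph{The polynomial is zero.}
Otherwise, let $Q_m$ be the nonzero homogeneous part of $Q$ of lowest degree $m<\tau$. Since $v=0$ on $E$,
\[
r^{-2m-n}\int_{E\cap B_r}|Q|^2\,dx\leq r^{2(\tau-m)}\|v-Q\|_\tau^2\longrightarrow0\qquad\text{as }r\to0.
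\]
But $r^{-m}Q(r\,\cdot)\to Q_m$ uniformly on $B_1$, and $E$ has density one at the origin. So the left side tends to $\int_{B_1}|Q_m|^2\,dx>0$, a contradiction. Thus \eqref{eq:key} holds with $Q=0$.

\smallskip
\noindent\emph{Iteration and absorption.}
By \eqref{eq:start}, $T=\sup\{\tau:\|v\|_\tau<\infty\}\geq0$. If $T$ were finite, \eqref{eq:key} would give $\|v\|_\tau<\infty$ for every noninteger $\tau\in(T+s,T+2s)$, which is impossible. Hence all the norms $\|v\|_\tau$ are finite. For $\tau=\frac32,\frac52,\dots$, inequality \eqref{eq:key} now yields $\|v\|_\tau\leq\frac12\|v\|_\tau+M$, that is,
\[
\int_{B_1}|x|^{-2\tau-n}|v|^2\,dx\leq4M^2.
\]
Letting $\tau\to\infty$, we get $v=0$ almost everywhere in $B_1$. Thus $u$ and $(-\Delta)^su=-qv$ vanish in $B_1$, and $u=0$ by Lemma~\ref{lem:open}.
\end{proof}

\section{Proof of the uniqueness theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
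The function $v_{q_1,\mu}-v_{q_2,\mu}$ is supported in $\overline\Omega$. By Lemma~\ref{lem:reciprocity} and the equality of the data, its fractional Laplacian vanishes in $W_1$. Lemma~\ref{lem:open} shows that $v_{q_1,\mu}=v_{q_2,\mu}=:v$, and \eqref{eq:measure-equation} then gives $(q_1-q_2)v=0$ almost everywhere in $\Omega$.

The measure $u=v+\mu$ is nonzero, because it equals $\mu$ in $\Omega_e$. By \eqref{eq:measure-equation}, Theorem~\ref{thm:ucp} applies to it with $D=\Omega$ and $q=q_1$, so $v\neq0$ almost everywhere in $\Omega$. Therefore $q_1=q_2$ almost everywhere. Continuous potentials that agree almost everywhere in $\Omega$ agree on $\overline\Omega$.
\end{proof}

The same lines also treat one fixed input $0\not\equiv f\in C_c^\infty(W_1)$ observed on an open set. If $\Lambda_{q_1}f=\Lambda_{q_2}f$ in $W_2$, then Lemma~\ref{lem:open} gives $v_{q_1,f}=v_{q_2,f}$, and we conclude as above with $f$ in place of $\mu$. For such inputs, the uniqueness result of \cite{GRSU20} thus holds for bounded potentials and all $0<s<1$.

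\end{document}
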